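# The Berndtsson–Păun theorem from Hörmander's estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Berndtsson–Păun theorem on the positivity of relative Bergman kernel metrics, allowing singular metrics and singular fibres. The only $\bar\partial$-estimate used is Hörmander's classical one. The new step is a monotonicity lemma: the minimal squared norm of an extension from the fibre $t=0$, measured with the probability density proportional to $(1-|t|^2)^k$ on the unit ball of the base, is nondecreasing in $k$. Letting $k\to\infty$ gives an extension with the sharp constant, and the theorem follows.

## 1. Introduction

### The theorem

Let $p:X\to Y$ be a surjective projective map between connected complex manifolds of dimensions $n+m$ and $m\ge1$. We use projectivity only locally: over small open sets $U\subset Y$, the manifold $p^{-1}(U)$ is a closed submanifold of $U\times\mathbb P^N$, and $p$ is the projection. Let $Y^0$ be the set of regular values of $p$, and put $X^0=p^{-1}(Y^0)$ and $X_y=p^{-1}(y)$.

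Let $L$ be a holomorphic line bundle on $X$ with a possibly singular metric $h=e^{-\phi}$. For $y\in Y^0$ put

$$\|u\|_y^2=\int_{X_y}|u|^2e^{-\phi},\qquad A_y=\{u\in H^0(X_y,K_{X_y}+L):\|u\|_y<\infty\}.$$

Thus $A_y=H^0\big(X_y,(K_{X_y}+L)\otimes\mathcal I(h|_{X_y})\big)$.

Identify $K_{X_y}$ with $K_{X/Y}|_{X_y}$. Given a local holomorphic frame of $K_{X/Y}+L$, write $\hat u$ for the coefficient of $u$. The *relative Bergman kernel metric* on $X^0$ has local weight $\log B$, where

$$B(x)=\max\{|\hat u(x)|^2:\ u\in A_{p(x)},\ \|u\|_{p(x)}\le1\}.\tag{1}$$

Equivalently, $B=\sum_j|\hat u_j|^2$ on $X_y$ for an orthonormal basis $(u_j)$ of $A_y$.

**Theorem 1** (Berndtsson–Păun [BP, Theorem 0.1]). *Suppose that $(L,h)$ has semipositive curvature current and that $A_y\neq0$ for some $y\in Y^0$. Then the weights $\log B$ are plurisubharmonic on $X^0$ and are not identically $-\infty$. They extend uniquely to a metric on $K_{X/Y}+L$ with semipositive curvature current on all of $X$.*

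We prove this for the function (1) itself, on every regular fibre, without regularizing it.

### Previous proofs

The proof in [BP] starts from Berndtsson's positivity theorems [B1, B2]. It treats singular metrics using Stein exhaustions, holomorphic flows and Runge approximation. It treats singular fibres using the Ohsawa–Takegoshi extension theorem [OT]. The simplest later proofs I know follow one of two routes.

1. **Sharp extension.** Guan and Zhou [GZ, §3.5] observed that the extension theorem with its sharp constant gives the sub-mean value inequality for $\log B$ at once. See [HPS, Cao] for general projective and Kähler fibrations. The work then lies in the sharp extension theorem. Błocki [Bł] and Guan–Zhou [GZ] proved it by refined $\bar\partial$-estimates whose auxiliary weights solve differential equations. Other proofs use Berndtsson's positivity theorem [BL, Ho] or a sharp division theorem [T].

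2. **Fibre powers.** Deng, Wang, Zhang and Zhou [DWZZ] use the non-sharp extension theorem on all fibre powers of the family. The shortest proof I know of that extension theorem is Chen's [Ch]. It uses Hörmander's estimate with a logarithmic pole, iterated logarithmic weights and an absorption argument.

For smooth metrics and submersions, Deng, Ning, Wang and Zhou [DNWZ] also derive positivity of direct images from Hörmander's estimate, by proving a converse to that estimate.

### What is new

The new contribution is Lemma 2, together with the resulting proof of the sharp extension needed in route 1 (Proposition 3). To my knowledge this argument has not appeared before. The statements of Theorem 1 and Proposition 3 are known.

Lemma 2 applies Hörmander's estimate to an explicit multiple of the minimal extension. It needs no twisted estimate, differential equation, weight with a pole, curvature formula for direct images, or fibre power. This one short computation replaces the main theorem on which route 1 depends. Compared with route 2, it replaces both the extension theorem and the fibre-power argument.

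Two earlier ideas enter. Changing the weight while preserving orthogonality to holomorphic forms is a device of Berndtsson and Charpentier [BC], also used in [Ch, Bł]. Obtaining a sharp constant by monotonicity along weights that concentrate on the fibre is the strategy of Berndtsson and Lempert [BL], whose monotonicity comes from [B2]. The final deduction in §5 follows [BP, GZ, HPS] and is written out in full.

## 2. Conventions and classical tools

Plurisubharmonic (psh) functions may be identically $-\infty$ on a component, and $0\cdot\infty=0$. For a $(d,0)$-form $F$ on a $d$-dimensional manifold (a *top form*), put $|F|^2=2^{-d}i^{d^2}F\wedge\bar F$. We write $\lambda$ for Lebesgue measure and $\mathbb B$ for the unit ball of $\mathbb C^m$.

For a holomorphic map $p:M\to\mathbb C^m$, put $dp=dp_1\wedge\dots\wedge dp_m$. Where $dp\ne0$, a top form $F$ determines a top form $F_t$ on the fibre $M_t$ by $F=F_t\wedge dp$. This is the identification of $K_{M_t}$ with the relative canonical bundle. If $p$ is a submersion, Fubini's theorem gives

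$$\int_M|F|^2e^{-\phi}=\int d\lambda(t)\int_{M_t}|F_t|^2e^{-\phi}.$$

We use the following textbook facts.

**(H) Hörmander's estimate.** *Let $\Phi$ be smooth and strictly psh on a Stein manifold $D$. Let $F$ be a holomorphic top form and $g$ a smooth function. Suppose that $gF$ lies in $L^2(e^{-\Phi})$ and is orthogonal to all holomorphic top forms in that space. If $i\partial\bar g\wedge\bar\partial g\le c\,i\partial\bar\partial\Phi$ for a continuous function $c\geq 0$, then*

$$\int_D|gF|^2e^{-\Phi}\le\int_Dc\,|F|^2e^{-\Phi}.$$

Indeed, $gF$ is the solution of least norm of $\bar\partial v=\bar\partial g\wedge F$. So this is the usual estimate, for the Kähler metric $i\partial\bar\partial\Phi$. See [Hö] and [D, Chapter VIII, Theorem 6.1].

**(S) Stein manifolds.** A holomorphic section of a line bundle over a closed submanifold of a Stein manifold extends to the whole manifold (Cartan's theorem B). The complement of a hypersurface in a Stein manifold is Stein.

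**(R) Regularization.** If $\phi$ is psh on a Stein manifold $\Omega$, there are Stein open sets $D_\nu\Subset\Omega$ increasing to $\Omega$, and smooth strictly psh functions $\phi_\nu$ near $\overline{D_\nu}$ decreasing to $\phi$. To see this, embed $\Omega$ in Euclidean space and take a holomorphic retraction $\rho$ of a neighbourhood onto $\Omega$. Then convolve $\max(\phi,-\nu)\circ\rho$ with shrinking radial kernels and add $|z|^2/\nu$.

**(E) Removable singularities.** Let $Z$ be a nowhere dense analytic subset of a manifold. A holomorphic function off $Z$ that is locally $L^2$ near $Z$ extends holomorphically. A psh function off $Z$ that is locally bounded above near $Z$ has a unique psh extension.

## 3. The monotonicity lemma

Let $D$ be a Stein manifold, $\phi$ a smooth strictly psh function on $D$, and $p:D\to\mathbb B$ a holomorphic map with $\sup_D|p|<1$. Put

$$r=1-|p|^2,\qquad Q_k(F)=\int_D|F|^2r^ke^{-\phi}\quad(k=0,1,2,\dots).$$

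Since $r$ is bounded away from zero, the $Q_k$ define equivalent Hilbert norms on the space $\mathcal H$ of holomorphic top forms with $Q_0<\infty$. Fix $G\in\mathcal H$ and let

$$a_k=\min\{Q_k(F):\ F\in\mathcal H,\ F=G\text{ at every point of }p^{-1}(0)\}.$$

The minimum is attained, because the competitors form a nonempty closed affine subspace of $\mathcal H$.

**Lemma 2.** *For every $k\ge1$,*

$$a_{k-1}\le\Big(1+\frac mk\Big)a_k.$$

*Proof.* Let $F$ be the minimizer for $Q_k$. Fix $j\in\{1,\dots,m\}$ and put

$$g=\frac{\bar p_j}{r},\qquad \Phi=\phi-(k+1)\log r.$$

For any $H\in\mathcal H$, the form $p_jH$ lies in $\mathcal H$ and vanishes on $p^{-1}(0)$. By minimality it is $Q_k$-orthogonal to $F$. Hence

$$\int_D gF\wedge\bar H\,e^{-\Phi}=\int_DF\wedge\overline{p_jH}\;r^ke^{-\phi}=0,$$

so $gF$ satisfies the orthogonality hypothesis of (H).

Let $\psi(t)=-\log(1-|t|^2)$, and denote its derivatives by subscripts. Then $g=\psi_j\circ p$ and $\psi_{j\bar j}\circ p=r^{-1}+|g|^2$. The Cauchy–Schwarz inequality for the positive Hermitian matrix $(\psi_{a\bar b})$ gives

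$$\Big|\sum_b\psi_{j\bar b}\bar\eta_b\Big|^2\le\psi_{j\bar j}\sum_{a,b}\psi_{a\bar b}\eta_a\bar\eta_b\qquad(\eta\in\mathbb C^m).$$

Pull this back by $p$. Since $i\partial\bar\partial\Phi\ge(k+1)\,i\partial\bar\partial(\psi\circ p)$, we get

$$i\partial\bar g\wedge\bar\partial g\le\frac{r^{-1}+|g|^2}{k+1}\;i\partial\bar\partial\Phi.$$

Consider the finite integral

$$I_j=\int_D|gF|^2e^{-\Phi}=\int_D|p_j|^2|F|^2r^{k-1}e^{-\phi}.$$

By (H), $(k+1)I_j\le Q_k(F)+I_j$, that is, $I_j\le a_k/k$. Finally, $1=r+\sum_j|p_j|^2$, so

$$a_{k-1}\le Q_{k-1}(F)=Q_k(F)+\sum_{j=1}^mI_j\le\Big(1+\frac mk\Big)a_k.\qquad\blacksquare$$

Put

$$V_k=\int_{\mathbb B}(1-|t|^2)^k\,d\lambda=\frac{\pi^m\,k!}{(k+m)!}.$$

Then $V_{k-1}=(1+m/k)V_k$, so the lemma says that $a_k/V_k$ is nondecreasing. In particular,

$$\frac{a_0}{V_0}\le\frac{a_k}{V_k}\le\frac{Q_k(G)}{V_k}\qquad\text{for all }k.\tag{2}$$

## 4. Sharp extension

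As $k\to\infty$, the right side of (2) concentrates on the central fibre. This gives the following case of the sharp extension theorem of [Bł, GZ].

**Proposition 3.** *Let $M$ be a closed submanifold of $\mathbb B\times\mathbb P^N$ of dimension $n+m$, and suppose that $0$ is a regular value of the projection $p:M\to\mathbb B$. Let $L$ be a line bundle on $M$ with a metric $e^{-\phi}$ whose local weights are psh. For every $u\in H^0(M_0,K_{M_0}+L)$ with $\|u\|_0\le1$, there is $F\in H^0(M,K_M+L)$ such that*

$$F_0=u,\qquad\int_M|F|^2e^{-\phi}\le V_0=\lambda(\mathbb B).$$

The other fibres of $p$ are allowed to be singular.

*Proof.* **Reduction to a Stein manifold.** Set $F=0$ on the components of $M$ that miss $M_0$, and discard them. Choose one point in each of the finitely many components of $M_0$, and a hyperplane $\Pi\subset\mathbb P^N$ avoiding these points. The manifold $M'=M\setminus(\mathbb B\times\Pi)$ is Stein. By (S), $L|_{M'}$ has a section $s$ that is nonzero at the chosen points, and $\Omega=M'\setminus\{s=0\}$ is Stein.

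It suffices to construct $F$ on $\Omega$. Indeed, the weights $\phi$ are locally bounded above, so (E) extends $F$ first to $M'$ and then to $M$. The integral is unchanged, and $F_0=u$ on $M_0$ because $\Omega\cap M_0$ is dense in $M_0$.

Trivialize $L$ on $\Omega$ by $s$, so that $\phi$ is a psh function. By (S), there is a holomorphic top form $G$ on $\Omega$ with $G_0=u$.

**The limit $k\to\infty$.** Take $D_\nu$ and $\phi_\nu$ from (R), and fix $\nu$. Since $D_\nu\Subset\Omega$, §3 applies to $D_\nu$, $\phi_\nu$ and $G$.

Choose a continuous function $0\le\chi\le1$ that equals $1$ on $D_\nu$ and has compact support in the domain of $\phi_\nu$. By compactness, $p$ is a submersion at all points of $\operatorname{supp}\chi$ where $|p|$ is small. Therefore

$$q(t)=\int_{\Omega\cap M_t}\chi\,|G_t|^2e^{-\phi_\nu}$$

is continuous near $0$, as one sees from a partition of unity and charts in which $p$ is a projection. Also $q(0)\le1$, because $\phi_\nu\ge\phi$.

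For small $\varepsilon>0$, split the integral $Q_k(G)$ according to whether $|p|<\varepsilon$. By (2) and Fubini's theorem,

$$\frac{a_0}{V_0}\le\sup_{|t|<\varepsilon}q(t)+\frac{(1-\varepsilon^2)^k}{V_k}\,Q_0(G).$$

The last term tends to $0$ as $k\to\infty$, since $1/V_k$ is a polynomial in $k$. Letting $\varepsilon\to0$ afterwards gives $a_0\le V_0$. So there is a holomorphic top form $F^\nu$ on $D_\nu$ with

$$F^\nu_0=u\ \text{ on }D_\nu\cap M_0,\qquad\int_{D_\nu}|F^\nu|^2e^{-\phi_\nu}\le V_0.$$

**The limit $\nu\to\infty$.** Since the $\phi_\nu$ decrease, the $F^\nu$ are locally bounded in $L^2$. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic top form $F$ on $\Omega$. It satisfies $F_0=u$, and Fatou's lemma gives $\int_\Omega|F|^2e^{-\phi}\le V_0$. $\blacksquare$

## 5. Proof of Theorem 1

Fix any $x_0\in X$. Choose coordinates on $Y$ centred at $p(x_0)$, scaled so that the chart contains $2\mathbb B$ and $p^{-1}(2\mathbb B)$ is a closed submanifold of $2\mathbb B\times\mathbb P^N$. These coordinates identify $K_{X/Y}$ with $K_X$. Put $T=p^{-1}(\frac12\mathbb B)$, and fix a frame of $K_{X/Y}+L$ on a coordinate neighbourhood $W\Subset T$ of $x_0$.

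**Step 1. $B$ is bounded near $x_0$, even if $x_0\notin X^0$.**

Let $y\in Y^0$ with $|y|<\frac12$, and let $u\in A_y$ with $\|u\|_y\le1$. Apply Proposition 3 over the ball $y+\mathbb B$, which contains $\frac12\mathbb B$. It shows that $u=F_y$ for some $F$ in

$$\mathcal F=\Big\{F\in H^0(T,K_X+L):\ \int_T|F|^2e^{-\phi}\le V_0\Big\}.$$

Since $\phi$ is locally bounded above, the mean value inequality shows that $\mathcal F$ is locally uniformly bounded on $T$. Hence $B\le\sup_{F\in\mathcal F}|\hat F|^2$ is bounded on $X^0$ near $x_0$.

**Step 2. $B$ is upper semicontinuous on $X^0$.**

Suppose that $x_0\in X^0$. Choose $x_i\to x_0$ with $B(x_i)\to\limsup_{x\to x_0}B(x)$, and put $y_i=p(x_i)$. Extending the maximizers in (1) as in Step 1, we obtain $F^i\in\mathcal F$ with

$$\|F^i_{y_i}\|_{y_i}\le1,\qquad|\hat F^i(x_i)|^2=B(x_i).$$

After passing to a subsequence, $F^i$ converges locally uniformly on $T$ to a holomorphic section $F$.

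Near the regular value $0$, the proper map $p$ is a smoothly trivial fibration. So we may regard the fibre integrals as integrals over one fixed manifold. As $e^{-\phi}$ is lower semicontinuous, Fatou's lemma gives

$$\|F_0\|_0^2\le\liminf_i\|F^i_{y_i}\|_{y_i}^2\le1.$$

Therefore $B(x_0)\ge|\hat F(x_0)|^2=\lim_iB(x_i)$.

**Step 3. $\log B$ satisfies the sub-mean value inequality.**

Let $\Delta$ be the unit disc, and let $\gamma$ be a holomorphic map from a neighbourhood of $\overline\Delta$ to $W\cap X^0$. We claim that

$$\log B(\gamma(0))\le\frac1\pi\int_\Delta\log B(\gamma(\tau))\,d\lambda(\tau).\tag{3}$$

By Step 2, the integrand is measurable and bounded above. We may assume that $B(\gamma(0))>0$. Pull the family back to the disc:

$$M=\{(\tau,x)\in\Delta\times X:\ p(x)=p(\gamma(\tau))\}.$$

Since $p\circ\gamma$ takes values in $Y^0$, this is a closed submanifold of $\Delta\times\mathbb P^N$, and $M\to\Delta$ is a submersion with fibres $X_{p(\gamma(\tau))}$. Its relative canonical bundle is the pull-back of $K_{X/Y}$. Pull back $L$ and its psh weights as well.

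Let $u$ be a maximizer in (1) at $\gamma(0)$. Proposition 3, with $m=1$, gives a section $F$ on $M$ with

$$F_0=u,\qquad\frac1\pi\int_\Delta\|F_\tau\|^2\,d\lambda\le1.$$

The function $f(\tau)=\widehat{F_\tau}(\gamma(\tau))$ is holomorphic on $\Delta$, and $|f(0)|^2=B(\gamma(0))$. For almost every $\tau$ the norm $\|F_\tau\|$ is finite, and then (1) gives $|f(\tau)|^2\le B(\gamma(\tau))\,\|F_\tau\|^2$. Using $\log a\le a-1$, we obtain

$$\log|f(\tau)|^2\le\log B(\gamma(\tau))+\|F_\tau\|^2-1.$$

Average over $\Delta$. Since $\log|f|^2$ is subharmonic, (3) follows. Together with Step 2, this shows that $\log B$ is psh on $X^0$.

**Step 4. Extension to $X$.**

By the theorems of Remmert and Sard, $Y\setminus Y^0$ is a proper analytic subset of $Y$. Since $p$ is surjective, $X\setminus X^0$ is a proper analytic subset of the connected manifold $X$. By Step 1 and (E), each local weight $\log B$ has a unique psh extension across it. By uniqueness, the extensions obey the transition rules of $K_{X/Y}+L$.

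Finally, a nonzero element of some $A_y$ gives a point at which $B>0$. As $X$ is connected, the psh weights are then not identically $-\infty$ on any open set. They are therefore locally integrable, and they define a metric with semipositive curvature current on $X$. $\blacksquare$
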